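\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}

\title{Uniqueness of the Cluster Structure on the Grassmannian}
\author{Claude}
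\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k\le n-2$. We prove that a cluster structure on the homogeneous coordinate ring of $\Gr(k,n)$ has at most $n$ frozen variables, and that one with $n$ frozen variables is Scott's, up to an automorphism of the ring. No grading, Poisson bracket or seed of Pl\"ucker coordinates is assumed. We also describe the cluster variables of all ranks without mutation: they are generated from the Pl\"ucker coordinates by one operation, defined by the Poisson bracket. The same operation shows that, in every Lie type, a Bruhat cell has only one homogeneous cluster structure compatible with its standard Poisson bracket.
\end{abstract}

\maketitle

\section{Introduction}

Scott \cite{S} made the homogeneous coordinate ring of $\Gr(k,n)$ into a cluster algebra with $n$ frozen variables. Outside a short list of cases it has infinitely many cluster variables, and describing them is a basic problem of the subject.

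Categorification gives one description. In the work of Geiss--Leclerc--Schr\"oer \cite{GLS} and Jensen--King--Su \cite{JKS}, cluster variables correspond to the rigid indecomposable modules that can be reached by mutation from a chosen object. Invariant theory gives another, through the webs of Fomin--Pylyavskyy \cite{FP}. Le--Y\i ld\i r\i m \cite{LY} matched the two for a family of cluster variables of rank $2$, that is, of Pl\"ucker degree $2$.

All of this starts from a chosen seed, and one would like to know how much depends on the choice. A variety may carry inequivalent cluster structures \cite{Z}. On simple groups, Gekhtman--Shapiro--Vainshtein \cite{GSV2} predict a whole family of them. On the Grassmannian itself, each cyclic ordering of the columns gives one \cite{FP}.

In this paper we show that the cluster structure on the Grassmannian is determined by the ring. Among all cluster structures of geometric type, Scott's has the largest number of frozen variables, and up to an automorphism it is the only one with that number. So the webs and modules above describe functions that are intrinsic to the Grassmannian. We also say how to find these functions intrinsically. Given two of them, decompose one into eigenvectors for the Hamiltonian vector field of the logarithm of the other, and factor the two extreme components. Starting from the Pl\"ucker coordinates, this operation produces exactly the cluster and frozen variables. Finally, we use the same operation to prove a uniqueness theorem for the Bruhat cells of every simple group.

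The closest earlier result we know is the unistructurality theorem of Cao--Li \cite{CL2}, by which the set of cluster variables determines the clusters. Here the set of cluster variables is what has to be found. The fact that extreme components of cluster variables are cluster monomials is known in other language \cite{CL1,Q}, as is its consequence for log-canonical cluster variables \cite{C}. We include proofs of the versions we need. We do not settle the question, recalled in \cite{LY}, of whether every rigid module is reachable. Remark~\ref{rem:reach} explains what our theorem says about it.

Sections~\ref{sec:cluster} and~\ref{sec:poisson} contain the background on cluster structures and Poisson brackets. In Section~\ref{sec:statements} we state the results, including the main theorem (Theorem~\ref{thm:main}). Section~\ref{sec:leading} introduces our principal tool, \emph{leading forms}. In Section~\ref{sec:generation} we use it to generate all cluster variables, and in Section~\ref{sec:bruhat} we apply it to Bruhat cells. In Section~\ref{sec:main} we extract a cyclic order from an arbitrary cluster structure with $n$ frozen variables, and prove the main theorem.

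\section{Cluster Structures}\label{sec:cluster}

Throughout, $\R$ is a finitely generated $\C$-algebra which is a unique factorization domain with $\R^\times=\C^\times$. Let $\F$ be its field of fractions and $N$ its dimension.

A \emph{seed} $t$ consists of a free generating set $(x_1,\dots,x_N)$ of $\F$, a set $\ex\subset[N]$ of mutable indices, and an integer matrix $B=(b_{ij})_{i\in[N],\,j\in\ex}$ with skew-symmetrizable principal part. We call the whole tuple $(x_1,\dots,x_N)$ the \emph{cluster}. For $j\in\ex$ put
\[
M_j^\pm=\prod_i x_i^{\max(\pm b_{ij},0)},\qquad P_j=M_j^++M_j^-,\qquad \hat y_j=M_j^+/M_j^-.
\]
The mutated seed $\mu_jt$ contains $x_j'=P_j/x_j$ in place of $x_j$. A \emph{pattern} is a mutation class of seeds, and its \emph{variables} are the members of its clusters, frozen or not. Let $\LL_t=\C[x_1^{\pm1},\dots,x_N^{\pm1}]$, and let $\LL_t^+$ be the subring in which only the mutable variables are inverted. We use two facts due to Fomin--Zelevinsky.
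\begin{itemize}
\item[(L)] Every variable lies in $\LL_t^+$ \cite[Theorem 3.1]{FZ1}, \cite[Proposition 11.2]{FZ2}.
\item[(S)] Every variable is a Laurent monomial in the $x_i$ times a polynomial in the $\hat y_j$. The elements $\hat y_j$ of any seed are rational functions of those of $t$ \cite[Corollary 6.3, Proposition 3.9]{FZ4}.
\end{itemize}

\begin{lemma}\label{lem:div}
Let $f\in\LL_t\cap\LL_{\mu_jt}$, and write $f=\sum_af_ax_j^a$ with $f_a$ free of $x_j$. If $a<0$, then $P_j$ divides $f_a$ in $\LL_t$.
\end{lemma}

\begin{proof}
We have $f=\sum_a f_aP_j^a(x_j')^{-a}$, so each $f_aP_j^a$ is a Laurent polynomial.
\end{proof}

\begin{definition}
A \emph{cluster structure} on $\R$ is a pattern whose variables generate $\R$ as a $\C$-algebra. Frozen variables are not inverted. Two cluster structures are \emph{equivalent} if they have the same clusters, up to reordering and rescaling the variables.
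\end{definition}

Parts (1) and (2) of the next lemma are standard; compare \cite{GLS2}.

\begin{lemma}\label{lem:basic}
Fix a cluster structure on $\R$.
\begin{enumerate}
\item No $\hat y_j$ is constant, and every variable is a prime element of $\R$.
\item $\R=\bigcap_t\LL_t^+$.
\item If a second cluster structure shares one cluster with it, up to scalars, then the two are equivalent. They have the same frozen variables and the same exchange binomials, up to scalars.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a column of $B$ vanished, then $x_jx_j'=2$ would make $x_j$ a unit. So $\hat y_j$ is not constant, and $P_j$ is not a unit of $\LL_t$. By (L) and Lemma~\ref{lem:div}, a Laurent monomial that lies in $\R$ has nonnegative exponents. Any factor of $x_i$ in $\R$ is a unit of $\LL_t$, hence a scalar multiple of such a monomial. So $x_i$ is irreducible.

(2) Let $f$ lie in the intersection. The denominator of $f$ in lowest terms is a product of mutable variables of $t$. It is also a product of variables of $\mu_jt$, none of which is proportional to $x_j$. Hence it is constant.

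(3) Let $x_j$ be mutable in the first structure. Then $P_j/x_j\in\R$ has a negative power of $x_j$, so $x_j$ is mutable in the second. By Lemma~\ref{lem:div}, the binomial $\tilde P_j$ of the second structure divides $P_j$ in $\LL_t$. By symmetry $P_j$ divides $\tilde P_j$. Both are polynomials divisible by no $x_i$, so they are proportional. Thus the adjacent clusters also agree up to scalars, and we continue by induction.
\end{proof}

\begin{example}\label{ex:scott}
Let $2\le k\le n-2$, and let $\R_{k,n}$ be the ring of $SL_k$-invariant polynomials in vectors $v_1,\dots,v_n\in\C^k$. It is generated by the Pl\"ucker coordinates $p_I$, and $N=k(n-k)+1$. We call $f\in\R_{k,n}$ \emph{homogeneous} if it is homogeneous in each $v_i$.

Two $k$-subsets $I,J$ are \emph{weakly separated} if $I\setminus J$ and $J\setminus I$ lie in disjoint cyclic intervals of $[n]$. Scott's cluster structure \cite{S} on $\R_{k,n}$ has a cluster consisting of $N$ pairwise weakly separated Pl\"ucker coordinates. Its frozen variables are the $p_I$ with $I$ a cyclic interval.
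\end{example}

\section{Poisson Brackets}\label{sec:poisson}

Let $\{\,,\}$ be a Poisson bracket on $\F$. Two elements $f,g$ are \emph{log-canonical} if $\{f,g\}\in\C fg$. For $f\ne0$, the operator $H_f=f^{-1}\{f,-\}$ is a derivation of both the product and the bracket.

\begin{definition}
A pattern is \emph{compatible} with the bracket if, in every seed, the variables are pairwise log-canonical and
\begin{equation}\label{eq:compatible}
\{\hat y_j,x_i\}=\delta_{ij}\,d_j\,\hat y_jx_i\qquad\text{for some }d_j\in\C^\times.
\end{equation}
\end{definition}

Equation \eqref{eq:compatible} forces $B$ to have full rank. Conversely, every pattern of full rank is compatible with some bracket \cite[Theorem 4.5]{GSV1}.

\begin{lemma}\label{lem:casimir}
If all clusters of a pattern are log-canonical and no $\hat y_j$ Poisson-commutes with all of $\F$, then the pattern is compatible.
\end{lemma}

\begin{proof}
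For $i\neq j$, the variable $x_i$ is log-canonical with $x_j'=M_j^-(1+\hat y_j)/x_j$, and hence with $1+\hat y_j$. It is also log-canonical with the nonconstant monomial $\hat y_j$. So $\{\hat y_j,x_i\}=0$. The hypothesis then gives $d_j\ne0$.
\end{proof}

We now describe some brackets on $\R_{k,n}$. Let $\partial_{ij}$ be the derivation that replaces $v_j$ by $v_i$. If $f$ has Pl\"ucker degree $d$, then $f(Av)=\det(A)^df(v)$ for $A\in GL_k$. Differentiating gives $\sum_jv_j\otimes\partial f/\partial v_j=d\,f\cdot\mathrm{Id}$. Therefore
\begin{equation}\label{eq:trace}
\sum_{j=1}^n\partial_{ij}f\,\partial_{ji}g=d\,f\,\partial_{ii}g\qquad\text{for all }g\text{ and }i.
\end{equation}
A skew-symmetric biderivation of the form $\sum\tau_{ij}\,\partial_{ii}f\,\partial_{jj}g$ is called \emph{toric}. Any two homogeneous elements are log-canonical for it. For a skew-symmetric matrix $r$, put
\[
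\{f,g\}_r=\sum_{i\neq j}r_{ij}\,\partial_{ij}f\,\partial_{ji}g,\qquad \epsilon_{abc}=r_{ab}+r_{bc}+r_{ca}.
\]
The \emph{standard bracket} is the case $r_{ij}=1$ for $i<j$. It is the semiclassical limit of the quantum Grassmannian, and Scott's structure is compatible with it \cite{GSV1,GL}. Part (2) below is the semiclassical form of a result of Leclerc--Zelevinsky \cite{LZ}.

\begin{lemma}\label{lem:ws}
\begin{enumerate}
\item Up to a toric term, $\{\,,\}_r$ depends only on the numbers $\epsilon_{abc}$.
\item Weakly separated Pl\"ucker coordinates are log-canonical for the standard bracket.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If all $\epsilon_{abc}$ vanish, then $r_{ij}=u_i-u_j$ for some $u$. Let $f,g$ have Pl\"ucker degrees $d,e$. By \eqref{eq:trace},
\[
\{f,g\}_r=d\,f\sum_iu_i\partial_{ii}g-e\,g\sum_iu_i\partial_{ii}f.
\]
This is toric, because $kd\,f=\sum_i\partial_{ii}f$.

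(2) Rotating the linear order on $[n]$ does not change $\epsilon$. By (1), we may therefore assume that $I\setminus J$ precedes $J\setminus I$. Then
\[
\{p_I,p_J\}=-\sum_{j\in I\setminus J}\ \sum_{i\in J\setminus I}\partial_{ij}p_I\,\partial_{ji}p_J,
\]
and each inner sum equals $p_Ip_J$ by \eqref{eq:trace}.
\end{proof}

Next we turn to Bruhat cells. Let $G$ be a complex simple group with opposite Borel subgroups $B_\pm$ and torus $T=B_+\cap B_-$. Let $w=s_{i_1}\cdots s_{i_N}$ be a reduced expression, and put $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. The coordinate ring of $B_+wB_+/B_+$ is $\R_w=\C[z_1,\dots,z_N]$, where the $z_j$ are the Bott--Samelson coordinates. It is graded by $\wt z_j=\beta_j$, and the standard Poisson bracket respects this grading. We call $j$ \emph{extreme} if $\beta_j$ spans an extreme ray of the cone generated by $\beta_1,\dots,\beta_N$. We need three published facts.
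\begin{itemize}
\item[(B1)] For $a<b$, we have $\{z_a,z_b\}=-\langle\beta_a,\beta_b\rangle z_az_b+f_{ab}$ with $f_{ab}\in\C[z_{a+1},\dots,z_{b-1}]$. The Poisson subalgebra $\C[z_2,\dots,z_N]$ is $\R_{s_{i_1}w}$, with its weights moved by $s_{i_1}$ \cite{EL}.
\item[(B2)] The $T$-orbits of symplectic leaves in the cell are its intersections with the cells $B_-vB_+/B_+$ for $v\le w$. They have dimension $\ell(w)-\ell(v)$ \cite{GY1}.
\item[(B3)] The index $j$ is extreme if and only if $\ell(s_{\beta_j}w)=\ell(w)-1$. This is due to Dyer; see \cite[Section 2]{DH}.
\end{itemize}

\section{Grassmannians and Bruhat Cells}\label{sec:statements}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $2\le k\le n-2$. A cluster structure on $\R_{k,n}$ has at most $n$ frozen variables. If it has exactly $n$, then some automorphism of $\R_{k,n}$ carries it to a structure equivalent to Scott's. If moreover its variables are homogeneous, the automorphism can be taken to be a permutation of $v_1,\dots,v_n$.
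\end{theorem}

\begin{corollary}\label{cor:count}
Up to equivalence, $\R_{k,n}$ has exactly $(n-1)!/2$ cluster structures with homogeneous variables and $n$ frozen variables. There is one for each cyclic order on $[n]$, taken up to reversal.
\end{corollary}

Let $x$ and $z$ be variables of a compatible pattern. We will see in Section~\ref{sec:leading} that $z$ is a finite sum of eigenvectors of $H_x$, whose eigenvalues lie on a real line in $\C$. The components belonging to the two extreme eigenvalues are the \emph{leading forms of $z$ along $x$}. They depend only on $x$, $z$ and the bracket. By a \emph{prime factor} of a rational function we mean a prime factor of its numerator or denominator.

\begin{theorem}\label{thm:generation}
Give $\R_{k,n}$ the standard bracket. Up to scalars, the variables of Scott's structure form the smallest set $\mathcal S$ that contains the Pl\"ucker coordinates and, together with $x$ and $z$, contains all prime factors of the leading forms of $z$ along $x$.
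\end{theorem}

\begin{example}
In $\Gr(3,6)$, consider the rank $2$ web $W=\det(v_1\times v_2,\,v_3\times v_4,\,v_5\times v_6)$. The exchange relation $p_{124}p_{356}=p_{123}p_{456}+W$ shows that the leading forms of $p_{356}$ along $p_{124}$ are $p_{123}p_{456}/p_{124}$ and $W/p_{124}$. So $W$ appears after one step.
\end{example}

\begin{theorem}\label{thm:bruhat}
For every simple group $G$ and every $w$, the ring $\R_w$ has, up to equivalence, at most one cluster structure whose variables are weight vectors and whose clusters are log-canonical for the standard bracket.
\end{theorem}

Such a structure is constructed by Goodearl--Yakimov \cite{GY2}. Taking $w=w_0$ covers the maximal unipotent subgroup of $G$.

\begin{remark}\label{rem:reach}
Let $R$ be a cluster-tilting object in the category of \cite{JKS}, not assumed to be reachable. Then $R$ is reachable if and only if the cluster characters of the summands of its iterated mutations generate $\R_{k,n}$.

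Indeed, if they generate, they form a homogeneous cluster structure with Scott's frozen variables. By Corollary~\ref{cor:count} and its proof, this structure is equivalent to Scott's. So the characters of some iterated mutation of $R$ form Scott's initial cluster. A module whose character has degree one has rank one, and it is determined by that character. Hence this iterated mutation is the initial object. The converse is Scott's theorem.
\end{remark}

Theorem~\ref{thm:generation} is proved in Section~\ref{sec:generation}, Theorem~\ref{thm:bruhat} in Section~\ref{sec:bruhat}, and Theorem~\ref{thm:main} and its corollary in Section~\ref{sec:main}.

\section{Leading Forms}\label{sec:leading}

Fix a compatible pattern, and a seed $t_0$ containing a variable $x=x_1$. The \emph{link} of $x$ is the pattern obtained from $t_0$ by declaring $x$ frozen. It is again compatible, and its variables are eigenvectors of $H_x$. If $x$ is already frozen, the link is the whole pattern and every variable is its own leading form.

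Suppose that $x$ is mutable. By (S), a variable $z$ is a linear combination of monomials $\mathbf x^g\hat{\mathbf y}^e$ with $g$ fixed. By \eqref{eq:compatible}, such a monomial is an eigenvector of $H_x$ with eigenvalue $c-d_1e_1$, where $c$ does not depend on $e$. So the leading forms of $z$ along $x$ are the coefficients of the lowest and highest powers of $\hat y_1$, multiplied by those powers.

We call a pattern \emph{prime} if its variables are prime elements of $\R$. Cluster structures and their links are prime.

\begin{proposition}\label{prop:leading}
Each leading form of a variable along $x$ is a Laurent monomial in some cluster of the link of $x$. In particular, if the pattern is prime, then each prime factor of a leading form is proportional to a variable of the link.
\end{proposition}

\begin{proof}
We may assume that $x$ is mutable. Since $B$ has full rank, we can give the variables of $t_0$ rational degrees such that $\deg\hat y_1=\pm1$ and $\deg\hat y_i=0$ for $i\ne1$. For nonzero $f\in\LL_{t_0}$, let $\bar f$ be its component of top degree, and extend $f\mapsto\bar f$ multiplicatively to $\F^\times$. The two choices of sign give the two leading forms. We note three elementary properties.
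\begin{itemize}
\item[(a)] Suppose that $\bar u_1,\dots,\bar u_m$ are algebraically independent. If $f$ is a Laurent polynomial (respectively a rational function) in the $u_i$, then $\bar f$ is one in the $\bar u_i$.
\item[(b)] If $\{f,g\}=cfg$, then $\{\bar f,\bar g\}=c\bar f\bar g$. This holds because the bracket has degree zero.
\item[(c)] In every seed obtained from $t_0$ without mutating at $1$, all variables and all $\hat y_i$ are homogeneous. Moreover $\deg\hat y_1=\pm1$ and $\deg\hat y_i=0$ for $i\ne1$.
\end{itemize}
Call the seeds in (c) \emph{link seeds}. We prove the following claim by induction along mutations.

\smallskip
\emph{For every seed $t$, with cluster $(u_1,\dots,u_N)$, the group $\Gamma$ generated by $\bar u_1,\dots,\bar u_N$ is the group of Laurent monomials of some link seed $s$.}
\smallskip

The claim holds for $t_0$. Assume it for $t$, and mutate $t$ at $j$. Write $u_j'=M(1+y)/u_j$, where $M$ and $y$ are the monomials $M_j^-$ and $\hat y_j$ of $t$. If $\deg y\ne0$, then $\bar u_j'$ is $\bar M/\bar u_j$ or $\bar M\bar y/\bar u_j$. So the group does not change.

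Now let $\deg y=0$. From here on, $x_i$, $\hat y_i$ and $d_i$ refer to the seed $s$. We have
\[
\bar u_j'=\bar M(1+\bar y)/\bar u_j .
\]
Let $\nu:\Gamma\to\Z$ be the exponent of $\bar u_j$. Then $\bar M,\bar y\in\ker\nu$. The elements $\bar u_j'$ and $\bar u_l$, $l\neq j$, are algebraically independent. Let $\LL'$ be their Laurent polynomial ring. By (L), (a) and (c), every variable of every link seed lies in $\LL'$. Since
\[
x_i\in(\bar u_j')^{-\nu(x_i)}(1+\bar y)^{\nu(x_i)}\ker\nu,
\]
this gives $\nu(x_i)\geq0$ for all $i$.

By (S), (a) and (c), the monomial $\bar y$ is a rational function of the $\hat y_i$. Hence $\bar y=\prod_{i\in\ex}\hat y_i^{c_i}$ with $c_i\in\Z$, and $c_1=0$ because $\deg\bar y=0$. By (b) and \eqref{eq:compatible} for $t$, there is $d\neq0$ with $\{\bar y,u\}=d\,\nu(u)\,\bar yu$ for all $u\in\Gamma$. Comparing with \eqref{eq:compatible} for $s$, we get $d\,\nu(x_i)=c_id_i$ for mutable $i$, and $\nu(x_i)=0$ for frozen $i$. So $\nu(x_i)=0$ unless $i\in\ex\setminus\{1\}$.

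Write $\bar M/\bar u_j=\prod x_i^{m_i}$. Then $\sum m_i\nu(x_i)=-1$, so $m_i<0$ for some $i\in\ex\setminus\{1\}$. By (L), (a) and (c), the binomial $\bar u_j'$ lies in $\LL_s\cap\LL_{\mu_is}$. By Lemma~\ref{lem:div}, its coefficient of $x_i^{m_i}$ is divisible by $1+\hat y_i$, and so is not a monomial. Therefore $\bar y$ does not involve $x_i$, and $1+\hat y_i$ divides $1+\bar y$. The Newton segments of these two binomials must be parallel. As $B$ has full rank, we conclude that $\bar y=\hat y_i^{c}$ with $c\ne0$.

It follows that $\nu(x_l)=0$ for $l\ne i$. Since $\nu$ is onto, $\nu(x_i)=1$, and $\ker\nu$ is generated by the $x_l$ with $l\ne i$. Consequently
\[
x_i'\in\bar u_j'\,\frac{1+\hat y_i}{1+\hat y_i^{c}}\,\ker\nu .
\]
But $x_i'\in\LL'$, which forces $c=\pm1$. Thus $x_i'\in\bar u_j'\ker\nu$, and the claim holds for $\mu_jt$ with the link seed $\mu_is$.

The last assertion of the proposition follows by unique factorization.
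\end{proof}

\begin{corollary}\label{cor:common}
In a compatible prime pattern, pairwise log-canonical variables belong to a common cluster, up to scalars.
\end{corollary}

\begin{proof}
If they are all frozen, there is nothing to prove. Otherwise let $x$ be a mutable one. Each of the others is its own leading form along $x$, and so is proportional to a variable of the link. Now use induction on the number of mutable indices.
\end{proof}

\section{Cluster variables from Pl\"ucker coordinates}\label{sec:generation}

We recall some facts about $g$-vectors, for a skew-symmetric pattern of full rank \cite[Theorem 1.7]{DWZ}. In a seed $t$, each variable can be written as
\[
z=\mathbf x^{g}F(\hat{\mathbf y})=\mathbf x^{\check g}\check F(\hat{\mathbf y}^{-1}),
\]
where $F$ and $\check F$ are polynomials with constant term $1$. From now on, $g(z)$ and $\check g(z)$ denote the mutable parts of these exponents. They are the $g$-vectors of $z$ for $B$ and for $-B$. The $g$-vectors of the mutable variables of any cluster form a basis. When $t$ is mutated at $j$, they change by the rule
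\begin{equation}\label{eq:g}
g_j'=-g_j,\qquad g_i'=g_i+\max(b_{ij},0)\,g_j-b_{ij}\min(g_j,0)\quad(i\neq j).
\end{equation}
Replacing $B$ by $-B$, one checks that $-\check g$ obeys the same rule \eqref{eq:g}.

Marsh--Scott \cite[Section 11]{MS} give a maximal green sequence for the Grassmannian that starts and ends at clusters of Pl\"ucker coordinates. So, after replacing $B$ by $-B$ if necessary, there is a seed $t_0$ of Pl\"ucker coordinates with the following property. For each mutable variable $z$ of $t_0$, there is a Pl\"ucker coordinate $z^*$ with $g(z^*)=-\check g(z)$ in $t_0$.

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Pl\"ucker coordinates are variables \cite{S}. By Proposition~\ref{prop:leading}, every element of $\mathcal S$ is therefore a variable, up to a scalar.

The cluster of $t_0$ lies in $\mathcal S$. For the converse, it suffices to show that if the cluster of a seed $t$ lies in $\mathcal S$ and $j\in\ex$, then $x_j'\in\mathcal S$.

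By \eqref{eq:g}, the relation $g(z^*)=-\check g(z)$ holds in $t$ as well. The vectors $\check g(z)$, for $z$ a mutable variable of $t_0$, form a basis. So one of them has a nonzero $j$-th entry. Hence there is a Pl\"ucker coordinate $p$ with $g_j(p)<0$ or $\check g_j(p)<0$. The two cases are symmetric, so assume the first.

Starting from $p$, take leading forms along the $x_i$ with $i\in\ex\setminus\{j\}$, one after another. Each time, choose the form with the lowest power of $\hat y_i$. Taking a leading form is multiplicative, so at every stage the prime factors lie in $\mathcal S$. The final result is $\mathbf x^gf(\hat y_j)$ for a polynomial $f$.

The gradings used in these steps are also gradings of $\LL_{\mu_jt}$, so the result lies in $\LL_t\cap\LL_{\mu_jt}$. Its exponent of $x_j$ is $g_j(p)<0$. By Lemma~\ref{lem:div} it is divisible by $P_j$ in $\LL_t$. So $x_j'$ is one of its prime factors, and $x_j'\in\mathcal S$.
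\end{proof}

\section{Bruhat cells}\label{sec:bruhat}

The idea is to pass to the link of $z_1$ and use induction on the length of $w$. The variables of the link need not generate a polynomial ring. What we carry through the induction instead is that the $z_j$ with $j$ extreme are variables.

Put $z=z_1$, $\beta=\beta_1$ and $\R'=\C[z_2,\dots,z_N]$. By (B1), for a weight vector $b\in\R'$ we have
\[
\{z,b\}=-\langle\beta,\wt b\rangle\,zb+\delta b,
\]
where $\delta$ is a locally nilpotent derivation of $\R'$ of weight $\beta$. Set $\delta z=0$ and
\[
\theta=\exp\Bigl(\frac{\delta}{\langle\beta,\beta\rangle z}\Bigr).
\]
This is a weight-preserving automorphism of $\R_w[z^{-1}]=\R'[z^{\pm1}]$. It is the Poisson form of Cauchon's deleting derivations map \cite{LL}.

\begin{lemma}\label{lem:theta}
Let $b\in\R'$ be a nonzero weight vector.
\begin{enumerate}
\item For $a\in\Z$, the element $z^a\theta(b)$ is an eigenvector of $H_z$ with eigenvalue $-\langle\beta,\wt b\rangle$. Every weight vector of $\R_w[z^{-1}]$ that is an eigenvector has this form, and its weight and eigenvalue determine $a$.
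\item The map $\theta$ preserves the bracket of elements of $\R'$.
\item If $\delta^mb\neq0=\delta^{m+1}b$, then the two extreme $H_z$-components of $b$ are $\theta(b)$ and a nonzero multiple of $z^{-m}\theta(\delta^mb)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The eigenvalue is computed from
\[
H_z(z^{-i}\delta^ib)=-\bigl(\langle\beta,\wt b\rangle+i\langle\beta,\beta\rangle\bigr)z^{-i}\delta^ib+z^{-i-1}\delta^{i+1}b.
\]
We have $\R_w[z^{-1}]=\bigoplus_az^a\theta(\R')$. In total weight $\mu$, the $a$-th summand has eigenvalue $-\langle\beta,\mu-a\beta\rangle$. These eigenvalues are distinct.

(2) Let $b'\in\R'$ be another weight vector. By (1), $\{\theta b,\theta b'\}=\theta(b'')$ for some $b''\in\R'$. By (B1) the bracket does not raise the degree in $z$. Comparing coefficients of $z^0$ gives $b''=\{b,b'\}$.

(3) Expand $b=\theta(\theta^{-1}b)$ and use (1).
\end{proof}

The next lemma provides the induction step.

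\begin{lemma}\label{lem:extreme}
Let $j\geq2$, and suppose that $\beta_j$ spans an extreme ray of the cone generated by $\beta_2,\dots,\beta_N$. Then either $j$ is extreme for $w$, or there is an index $l\geq 2$, extreme for $w$, such that the last nonzero term of $z_l,\delta z_l,\delta^2z_l,\dots$ is a scalar multiple of a positive power of $z_j$.
\end{lemma}

\begin{proof}
Choose a linear functional $\xi$ with $\xi(\beta_j)=0$ and $\xi(\beta_i)>0$ for $i\ne1,j$. If $\xi(\beta_1)\ge0$, then $j$ is extreme for $w$. So assume $\xi(\beta_1)<0$.

Let $\p\subset\R'$ be the ideal generated by the $z_i$ with $i\neq1,j$. It is the span of the weight vectors on which $\xi$ is positive, so it is a Poisson ideal. By Lemma~\ref{lem:theta},
\[
\q=\R_w\cap\theta\bigl(\p[z^{\pm1}]\bigr)
\]
is a graded prime Poisson ideal of $\R_w$. An element $b\in\R'$ lies in $\q$ exactly when $\delta^ab\in\p$ for all $a\geq0$. In particular $z_j\notin\q$. Let $l\geq j$ be the largest index with $z_l\notin\q$.

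We claim that $l$ is extreme for $w$. The element $(s_{i_1}\cdots s_{i_{l-1}})^{-1}$ sends $\beta_l$ to $\alpha_{i_l}$. It sends $\beta_1,\dots,\beta_{l-1}$ to negative roots other than $-\alpha_{i_l}$. So there is a functional $\eta$ that vanishes on $\beta_l$ and is positive on $\beta_1,\dots,\beta_{l-1}$. It gives a nonnegative grading of the domain $\R_w/\q$. The part of positive degree is a Poisson ideal, and the quotient by it is the polynomial ring $\C[z_l]$. So the $z_l$-axis is a $T$-stable Poisson subvariety of the cell.

This axis is the orbit of $wB_+$ under the root subgroup of $\beta_l$, and its nonzero points lie in $B_-s_{\beta_l}wB_+/B_+$. By (B2), $\ell(s_{\beta_l}w)=\ell(w)-1$. By (B3), the claim follows.

Since $z_l\notin\q$, some $\delta^az_l$ lies outside $\p$. Then $\xi$ vanishes on its weight, so it is a multiple of a positive power of $z_j$. Finally, $\xi$ is negative on the weight of $\delta^{a+1}z_l\in\R'$, so this element is zero.
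\end{proof}

\begin{proposition}\label{prop:bruhat}
There is an $N$-tuple in $\R_w$, depending only on the reduced expression, with the following property. Take any compatible prime pattern on $\R_w$ whose variables are weight vectors and include, up to scalars, all $z_j$ with $j$ extreme. Then the tuple is, up to scalars, one of its clusters.
\end{proposition}

\begin{proof}
We use induction on $N$, the case $N\le 1$ being clear. The root $\beta_1$ is simple, so the index $1$ is extreme. Thus some variable $x$ equals $cz$ with $c\in\C^\times$.

Let $v\ne x$ be a variable of the link of $x$. By Lemma~\ref{lem:theta}(1), we have $v=x^a\theta(v^\flat)$ for a unique integer $a$ and a unique weight vector $v^\flat\in\R'$. As $v$ is prime in $\R_w[z^{-1}]$, the element $v^\flat$ is prime in $\R'$. Conversely, $v^\flat$ determines $v$, because $z$ does not divide $v$ in $\R_w$.

The map $v\mapsto v^\flat$ is the restriction of the ring homomorphism that applies $\theta^{-1}$ and then sets $x=1$. A cluster of the link generates $\F$, so the $N-1$ elements $v^\flat$ obtained from it freely generate the field of fractions of $\R'$. They satisfy the exchange relations of the link with $x$ omitted. So they form a prime pattern on $\R'$.

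This pattern is compatible. Indeed, its clusters are log-canonical by Lemma~\ref{lem:theta}(1),(2). Each $\hat y_i$ of the link has weight zero, since $x_i'$ is a weight vector, and it is killed by $H_z$. So it equals $\theta(\hat y_i^\flat)$, and \eqref{eq:compatible} is inherited.

Let $l\geq2$ be extreme for $w$. By Lemma~\ref{lem:theta}(3) and Proposition~\ref{prop:leading}, the prime factors of $z_l$ and of the last nonzero $\delta^mz_l$ are variables of the new pattern, up to scalars. By Lemma~\ref{lem:extreme}, the new pattern therefore satisfies the hypothesis of the proposition for $\R'=\R_{s_{i_1}w}$. By induction it contains a prescribed cluster. Lifting this cluster and adding $z$ gives a prescribed cluster of the original pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
Take a cluster structure as in the theorem. It is prime by Lemma~\ref{lem:basic}(1). Each $\hat y_j$ is a nonconstant $T$-invariant function. By (B2) there is a dense $T$-orbit of symplectic leaves, so $\hat y_j$ does not Poisson-commute with everything. By Lemma~\ref{lem:casimir}, the structure is compatible.

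If $j$ is extreme, the weight space of $\beta_j$ is $\C z_j$. The variables are weight vectors and generate $\R_w$, so $z_j$ is proportional to a product of variables. Being irreducible, it is proportional to a single variable. By Proposition~\ref{prop:bruhat}, any two such structures share a cluster up to scalars. They are equivalent by Lemma~\ref{lem:basic}(3).
\end{proof}

\section{Cyclic order and Main Result}\label{sec:main}

In this section $\R=\R_{k,n}$ with $2\le k\le n-2$, and $T\subset GL_n$ is the torus that rescales the vectors $v_i$. We first show that a cluster structure with $n$ frozen variables supplies its own copy of $T$.

\begin{lemma}\label{lem:torus}
A cluster structure on $\R$ has at most $n$ frozen variables. If it has $n$, then it has full rank, and some automorphism of $\R$ makes all its variables homogeneous.
\end{lemma}

\begin{proof}
Let $m$ be the number of frozen variables. Consider the rescalings of one cluster that fix all the $\hat y_j$, and let $K$ be the identity component of this group. It is a torus of dimension $N-\operatorname{rank}B\geq m$. By (S), every variable is an eigenvector of $K$. So $K$ acts rationally and faithfully on $\R$.

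The vertex is the only singular point of the cone $\operatorname{Spec}\R$, so $K$ preserves its maximal ideal $\m$. Hence $K$ acts on $\bigoplus_j\m^j/\m^{j+1}=\R$ by graded automorphisms. This action is still faithful, since $K$ acts semisimply and $\bigcap_j\m^j=0$.

The identity component of the automorphism group of $\Gr(k,n)$ is $PGL_n$ \cite{Ch}. So the identity component of the group of graded automorphisms of $\R$ is the image of $GL_n$, which has rank $n$. Thus $m\le\dim K\le n$.

Suppose that $m=n$. Then $B$ has full rank. After applying an element of $GL_n$, we may assume that $K$ acts on $\bigoplus_j\m^j/\m^{j+1}$ as the image of $T$. In particular, $K$ contains a one-parameter subgroup that acts on $\m^j/\m^{j+1}$ with weight $j$. Let $\R^{(j)}$ be its weight spaces in $\R$.

An eigenvector in $\m^l\setminus\m^{l+1}$ has weight $l$. So $\R^{(j)}\subset\m^j$, and $\R^{(j)}\to\m^j/\m^{j+1}$ is injective. It is surjective by semisimplicity. Together these maps form an algebra automorphism of $\R$ that carries the action of $K$ to that of $T$.
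\end{proof}

Now fix a cluster structure of full rank with homogeneous variables, and choose a compatible bracket. The bracket is $T$-invariant, since it is log-canonical on a homogeneous cluster. It preserves each $\LL_t^+$, so it preserves $\R$ by Lemma~\ref{lem:basic}(2).

\begin{lemma}\label{lem:bivector}
The bracket is the sum of $\{\,,\}_r$, for some $r$, and a toric term.
\end{lemma}

\begin{proof}
The bracket is a bivector field of degree zero on the cone, so it induces a bivector field on $X=\Gr(k,n)$. Let $U$ and $Q$ be the tautological subbundle and quotient bundle. Then
\[
\textstyle\bigwedge^2T_X=\bigl(\operatorname{Sym}^2U^*\otimes\bigwedge^2Q\bigr)\oplus\bigl(\bigwedge^2U^*\otimes\operatorname{Sym}^2Q\bigr).
\]
By the Borel--Weil theorem, the sections of the two summands form irreducible representations, with the distinct highest weights $(2,0,\dots,0,-1,-1)$ and $(1,1,0,\dots,0,-2)$. The bundle $T_X$ is generated by $\mathfrak{sl}_n$, so $\bigwedge^2\mathfrak{sl}_n$ has nonzero image in each of them. Hence $\bigwedge^2\mathfrak{sl}_n\to H^0(X,\bigwedge^2T_X)$ is onto.

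A bivector field of degree zero on the cone that induces zero on $X$ is the wedge product of the Euler field with an element of $H^0(X,T_X)=\mathfrak{sl}_n$. So the bracket comes from an element of $\bigwedge^2\mathfrak{gl}_n$. By averaging, we may take this element to be $T$-invariant. The $T$-invariant elements are spanned by the $E_{ij}\wedge E_{ji}$ and the $E_{ii}\wedge E_{jj}$.
\end{proof}

The Jacobi identity now produces the cyclic order.

\begin{proposition}\label{prop:order}
After a permutation of $v_1,\dots,v_n$, the bracket is a nonzero multiple of the standard bracket plus a toric term.
\end{proposition}

\begin{proof}
Let $a,b,c,d\in[n]$ be distinct. Since $n\geq k+2$, we can choose a set $S$ of $k-2$ further indices. Write $[ab]=\det(v_a,v_b,v_S)$. A direct computation gives
\[
\{[ab],[cd]\}_r=(r_{da}+r_{cb})[ac][bd]-(r_{ca}+r_{db})[ad][bc].
\]
Using $[ac][bd]=[ab][cd]+[ad][bc]$, we obtain
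\begin{equation}\label{eq:defect}
\{[ab],[cd]\}\in\C\,[ab][cd]+A(ab|cd)\,[ad][bc],\qquad A(ab|cd)=\epsilon_{abd}-\epsilon_{abc}.
\end{equation}
Up to sign, $A(ab|cd)$ depends only on the partition of the four indices into two pairs.

The elements $[ab]$, $[cd]$, $[ad]$, $[bc]$ are eigenvectors of $H_{[ac]}$. The contributions of $\{\,,\}_r$ to their eigenvalues are $r_{bc}$, $r_{da}$, $r_{dc}$, $r_{ba}$, respectively. The toric term contributes equally to $[ab][cd]$ and $[ad][bc]$. So the eigenvalues of these two products differ by
\[
r_{bc}+r_{da}-r_{dc}-r_{ba}=\epsilon_{abc}+\epsilon_{acd}=A(ac|bd).
\]
As $H_{[ac]}$ is a derivation of the bracket, $\{[ab],[cd]\}$ lies in the same eigenspace as $[ab][cd]$. By \eqref{eq:defect},
\[
A(ab|cd)\,A(ac|bd)=0.
\]
Thus at most one of the three partitions has $A\neq0$. Label the indices so that $A(ab|cd)=A(ad|bc)=0$. These equations say that $\epsilon_{abc}=\epsilon_{abd}=\epsilon_{acd}$. The identity $\epsilon_{bcd}-\epsilon_{acd}+\epsilon_{abd}-\epsilon_{abc}=0$ shows that $\epsilon_{bcd}$ has the same value.

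So $\epsilon^2$ takes the same value on any two triples that share two indices. Hence there is $\kappa\in\C$ with $\epsilon_{abc}=\pm\kappa$ for all triples.

If $\kappa=0$, the bracket is toric by Lemma~\ref{lem:ws}(1). Then the $T$-invariant functions $\hat y_j$ Poisson-commute with everything. This contradicts \eqref{eq:compatible}, as there is at least one mutable index: there are at most $n$ frozen variables, and $N>n$. So $\kappa\neq0$.

For distinct $i,j\ne1$, write $i\prec j$ if $\epsilon_{1ij}=\kappa$. We have
\[
\epsilon_{ijl}=\epsilon_{1ij}+\epsilon_{1jl}+\epsilon_{1li}.
\]
The left side is not $3\kappa$, so $\prec$ has no $3$-cycles and is a total order. Renumber the indices $2,\dots,n$ according to $\prec$. The same identity gives $\epsilon_{abc}=\kappa$ for all $a<b<c$. These are the values for $\kappa$ times the standard bracket, and Lemma~\ref{lem:ws}(1) finishes the proof.
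\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bound on the number of frozen variables is part of Lemma~\ref{lem:torus}. Suppose that there are $n$ of them. By the same lemma the structure has full rank, and after an automorphism its variables are homogeneous. If they were homogeneous to begin with, we skip this automorphism.

The variables generate $\R$, and none is constant. So those of Pl\"ucker degree one span the degree one part of $\R$. The $T$-weight spaces of that part are the lines $\C p_I$. Hence every Pl\"ucker coordinate is proportional to a variable.

Choose a compatible bracket, and permute the vectors as in Proposition~\ref{prop:order}. By Lemma~\ref{lem:ws}(2), the $N$ weakly separated Pl\"ucker coordinates of Example~\ref{ex:scott} are pairwise log-canonical. By Corollary~\ref{cor:common}, they belong to one cluster up to scalars. A cluster has $N$ elements, so they fill it. Thus our structure shares a cluster with Scott's, and the two are equivalent by Lemma~\ref{lem:basic}(3).
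\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
By Theorem~\ref{thm:main}, every such structure is equivalent to a permutation of Scott's. Rotations and reflections of $[n]$ preserve weak separation. By Corollary~\ref{cor:common} and Lemma~\ref{lem:basic}(3), they preserve Scott's structure up to equivalence.

Conversely, two indices are cyclically adjacent exactly when they lie together in $k-1$ of the cyclic intervals of length $k$. So the frozen variables determine the cyclic order up to reversal.
\end{proof}

\end{document}
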